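# Learning curves of optimal universal machines for the discrimination of high-dimensional mixed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-level system is prepared in one of $M$ unknown mixed states, and a quantum machine must tell which one from training copies of each. The minimum error probability of this task is known for qubits and for pure states. We determine it for mixed states of large dimension, with random eigenbases and arbitrary bounded limiting spectra, when the number of copies is proportional to the square of the effective rank. The optimal machine turns out to perform exactly like a fully informed agent who faces states with different, explicitly given, spectra. For two states obtained by tracing out a $k$-level ancilla, the whole learning curve is an elementary function of $k/d+k^2/n$, where $n$ is the number of copies. In that case the optimal measurement, for every $n$, $d$ and $k$, is the sign of a difference of two sums of swaps. We also construct a single machine that attains all these limits without knowing the spectra.

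## I. Introduction

In supervised learning, labelled examples take the place of a description of the classes. With quantum examples this has a price that no computation can remove, because finitely many copies do not determine a state. State discrimination is the simplest task for which the price can be calculated. For known states, the best measurement is given by the theory of Helstrom and of Yuen, Kennedy and Lax [1, 2]. In the learning, or programmable, version of the task, the agent receives copies of the candidate states and may measure them jointly with the system to be classified [3].

This problem has been solved for pure states in every dimension [4, 5] and for qubits of equal purity [6]. The role of quantum memory and the local minimax risk have been studied for qubits [7, 8]. The closest work to ours is that of Fanizza, Mari and Giovannetti [9]. They treated qubits of different purities, pure states of known overlap, and qubits drawn uniformly from the Bloch ball, for which the minimum error is $17/70+18/(35n)$ to first order in $1/n$. All these solutions for mixed states use $SU(2)$ recoupling to reduce the problem to $2\times2$ blocks. No such reduction is available for $d>2$, where to our knowledge only bounds have been obtained; see [10, 11].

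Here we solve the problem for mixed states of large dimension and any fixed number of classes. The result covers the entire passage from blind guessing to the Helstrom limit. For example, take two equally likely states drawn from the Hilbert–Schmidt measure, which generalizes the uniform measure on the Bloch ball. With $n\simeq td^2$ copies of each, the minimum error tends to $\frac12[1-T(\frac{t}{1+t})]$, where $T$ is the elementary function (24).

Several ingredients come from earlier work. Biane connected Jucys–Murphy elements with free probability and found the limit shape of the Young diagram of a maximally mixed state [12]. Limit shapes for other spectra belong to the theory of Schur measures [13], and asymptotic freeness of related operators is proved in [14]. We derive directly the versions we need, which are conditional on the diagram and allow any dimension. Jucys's formula for averaged random states was recently applied to spectrum estimation [15] and to the learning of decoders [16]. Our Eq. (16) is a quantum analogue of the Ledoit–Péché shrinkage formula for covariance matrices [17]. The new steps are the identification of the optimal machine in the limit and the evaluation of its error.

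The paper is organized as follows. Sec. II defines the model. Sec. III derives the general result (III-A), evaluates it for two families of priors (III-B and III-C), and constructs a machine that serves all cases (III-D). Sec. IV discusses the measurement, and Sec. V concludes. The technical proofs are in the Appendix.

## II. The model

A $d$-level system $X$ is prepared with probability $p_a$ in the template state $\rho_a$, for $a=1,\dots,M$. A register $A_a$ contains $n_a$ copies of $\rho_a$. The templates are independent, and the prior $\mu_a$ of $\rho_a$ is invariant under unitary conjugation. Thus the spectra may be known or random, while the eigenbases are completely unknown.

Put $\bar\rho_a^{(n)}=\int d\mu_a(\rho)\,\rho^{\otimes n}$. Under hypothesis $a$ the averaged state is

$$\alpha_a=\big(\bar\rho_a^{(n_a+1)}\big)_{A_aX}\otimes\bigotimes_{b\ne a}\big(\bar\rho_b^{(n_b)}\big)_{A_b}.\tag{1}$$

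A machine is any POVM $\{E_a\}$ on the whole system, and the minimum error probability is

$$P_{\rm err}=1-\max_{\{E_a\}}\sum_a p_a\,{\rm Tr}[\alpha_aE_a].\tag{2}$$

It is non-increasing in each $n_a$. It is bounded below by $\bar P_H$, the average minimum error of an agent who knows the templates.

We consider sequences of problems indexed by an effective rank $r\to\infty$, with $M$ and $p_a$ fixed and

$$r/d\to\gamma\in[0,\infty),\qquad n_a/r^2\to t_a\in(0,\infty).\tag{3}$$

Let $\varrho_{a,i}$ be the eigenvalues of $\rho_a$. We assume that there are a constant $C$ and non-random probability measures $\nu_a$ such that

$$\Pr\big[\,\|\rho_a\|\le C/r\,\big]\to1,\qquad \sum_i\varrho_{a,i}\,\delta_{r\varrho_{a,i}}\to\nu_a\ \text{ weakly, in probability}.\tag{4}$$

For states spread over the whole space one takes $r=d$. The value $\gamma=0$ includes states whose rank is much smaller than the dimension. Conditioning on the norm bound preserves unitary invariance and changes all error probabilities by $o(1)$, so we assume that the bound always holds.

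We treat three scenarios:

- i) arbitrary priors satisfying (4);
- ii) reduced states of Haar-random pure states on $\mathbb C^d\otimes\mathbb C^k$;
- iii) normalized Haar-random projectors of fixed rank.

In the last two, the optimal binary machine is also explicit at finite size.

## III. Derivation

We first write all the states (1) as a common reference state times a weight. The label $a$ is dropped when only one template is involved.

Let $\lambda$ be a Young diagram with $n$ boxes and at most $d$ rows. Denote by $\Pi_\lambda$ its isotypic projector, by $s_\lambda$ its Schur polynomial, and by $\dim\lambda$ its number of standard tableaux. Schur–Weyl duality and the invariance of the prior give

$$\bar\rho^{(n)}=\sum_\lambda w_\lambda\Pi_\lambda,\qquad w_\lambda=\int d\mu(\rho)\,\frac{s_\lambda(\rho)}{s_\lambda(1^d)}.\tag{5}$$

Let $S_i$ be the swap of $X$ with the training copy $i$, and define the Jucys–Murphy element

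$$J_a=\sum_{i\in A_a}S_i.\tag{6}$$

It commutes with the projectors $\Pi_\lambda$ of $A_a$. Let $\lambda^+$ be the diagram of $A_aX$, which is $\lambda$ with one box added. On the range of $\Pi_\lambda\Pi_{\lambda^+}$, $J_a$ acts as the content $c$ of that box, that is, its column minus its row [18]. The pair $(\lambda,c)$ determines $\lambda^+$.

Introduce the reference state $\Omega=\bigotimes_a\bar\rho_a^{(n_a)}\otimes\mathbb 1_X/d$, and write $\tau(Y)={\rm Tr}[\Omega Y]$. By (5),

$$\alpha_a=\Omega F_a,\qquad F_a=F_{\lambda_a}(J_a),\qquad F_\lambda(c)=d\,\frac{w_{\lambda^+}}{w_\lambda}.\tag{7}$$

Diagrams with $w_\lambda=0$ occur under no hypothesis and are discarded.

All these operators are block diagonal in $(\lambda_1,\dots,\lambda_M)$, so the POVM can be taken block diagonal too. Since $\Omega$ is a multiple of the identity in each block, $\tau$ is a *trace* on the block-diagonal algebra. Hence

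$$P_{\rm err}=1-\mathcal V(F),\qquad \mathcal V(B)=\sup_{\{E_a\}}\sum_ap_a\,\tau(B_aE_a).\tag{8}$$

The functional $\mathcal V$ makes sense for positive elements $B_1,\dots,B_M$ of any von Neumann algebra with a faithful normal tracial state, and it satisfies

$$|\mathcal V(B)-\mathcal V(B')|\le\sum_ap_a\,\tau|B_a-B_a'|.\tag{9}$$

For $M=2$ the optimal machine measures the sign of $p_1F_1-p_2F_2$, and

$$P_{\rm err}=\tfrac12-\tfrac12\,\tau|p_1F_1-p_2F_2|.\tag{10}$$

The weights have one more property, on which the solution depends. Sra [19] proved that if $\lambda$ dominates a diagram $\lambda'$ of the same size, then $s_\lambda(u)/s_\lambda(1^d)\ge s_{\lambda'}(u)/s_{\lambda'}(1^d)$ for all $u\in[0,\infty)^d$. Of two diagrams obtained by adding a box to $\lambda$, the one whose new box has the larger content dominates the other. Therefore, for every invariant prior,

$$F_\lambda(c)\ \text{ is non-decreasing in } c.\tag{11}$$

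### A. Scenario i): Mixed states with arbitrary spectra

Put $x_a=J_a/r$, and regard $F_\lambda$ as a function of $x=c/r$. Let $\mathcal P_\lambda$ and $\mathcal Q_\lambda$ be the laws of $x$, conditional on $\lambda$, in the states $\Omega$ and $\alpha$. The diagram $\lambda$ has the same law in both states, and $\mathcal Q_\lambda=F_\lambda\mathcal P_\lambda$. We will recover $F_\lambda$ from the limits of these two measures.

Let $\mathcal Q$ be the free additive convolution of the law of $ts$, with $s\sim\nu$, and the centred semicircle law of variance $t$. Its Cauchy transform $G(z)=\int d\mathcal Q(x)/(z-x)$ is characterized by

$$G(z)=\int\frac{d\nu(s)}{\omega(z)-ts},\qquad\omega(z)=z-tG(z).\tag{12}$$

The function $\omega$ maps the upper half-plane into itself and extends continuously to the real axis. The measure $\mathcal Q$ has compact support and the continuous density $q(x)={\rm Im}\,\omega(x)/(\pi t)$ [20].

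Next let $\xi$ be the limiting eigenvalue distribution of $r\rho$, with weight $1/d$ on each eigenvalue. By (3) and (4), it is the probability measure determined by $s\,d\xi(s)=\gamma\,d\nu(s)$. Let $\mathcal P$ be the probability measure with Cauchy transform

$$g(z)=\int\frac{d\xi(s)}{\omega(z)-ts}=\frac{1+\gamma z}{\omega(z)}-\gamma.\tag{13}$$

The second form follows from $\omega g=1+t\gamma G$.

In Appendices A–C we show that $\mathcal P$ exists and has compact support, and we prove the following two limits:

$$\mathcal P_\lambda\to\mathcal P,\qquad\mathcal Q_\lambda\to\mathcal Q\qquad\text{weakly, in probability over }\lambda,\tag{14}$$

$$\tau(x_{a_1}\cdots x_{a_m})\to\tau_\infty(x^\infty_{a_1}\cdots x^\infty_{a_m}).\tag{15}$$

Here $x_1^\infty,\dots,x_M^\infty$ are freely independent variables with laws $\mathcal P_1,\dots,\mathcal P_M$ in a tracial von Neumann algebra.

On the open set where $q>0$, the function $g$ is continuous up to the real axis. There $\mathcal P$ has the strictly positive density

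$$\frac{{\rm Im}\,\omega(x)}{\pi}\int\frac{d\xi(s)}{|\omega(x)-ts|^2}=\frac{(1+\gamma x)\,{\rm Im}\,\omega(x)}{\pi|\omega(x)|^2}.$$

It follows that $\mathcal Q=f\mathcal P$, with

$$f(x)=\frac{|\omega(x)|^2}{t\,(1+\gamma x)}\quad\text{if }q(x)>0,\qquad f(x)=0\quad\text{otherwise}.\tag{16}$$

The first form of the density shows that $f$ is bounded.

Weak convergence controls only local averages of $F_\lambda$. An optimal machine could in principle exploit oscillations of $F_\lambda$ between neighbouring contents, but property (11) excludes them. Appendix D shows that (11) and (14) imply, for every continuous $h\ge0$ of compact support,

$$\limsup_{r\to\infty}\tau|F-h(x)|\le\int|f-h|\,d\mathcal P.\tag{17}$$

Appendix E shows that (15) implies, for any such functions $h_a$,

$$\mathcal V\big(h_1(x_1),\dots,h_M(x_M)\big)\to\mathcal V\big(h_1(x_1^\infty),\dots,h_M(x_M^\infty)\big).\tag{18}$$

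Now let $h_a\to f_a$ in $L^1(\mathcal P_a)$, and apply (9) on both sides of (18). This gives $\mathcal V(F)\to\mathcal V(b)$, where $b_a=f_a(x_a^\infty)$.

We call the law $\Lambda$ of $f(x)$, for $x\sim\mathcal P$, the *learned spectrum*. It has mean one. It can be computed from (12) and (16) alone, because $u\,d\Lambda(u)$ is the law of $f(x)$ for $x\sim\mathcal Q$. We have obtained the following result.

**Theorem.** *Assume (3) and (4), and let $b_1,\dots,b_M$ be freely independent variables whose laws are the learned spectra $\Lambda_1,\dots,\Lambda_M$. Then*

$$\lim_{r\to\infty}P_{\rm err}=1-\mathcal V(b_1,\dots,b_M).\tag{19}$$

*In particular, for $M=2$, if $\Sigma$ is the free additive convolution of the laws of $p_1b_1$ and $-p_2b_2$, then*

$$\lim_{r\to\infty}P_{\rm err}=\frac12-\frac12\int|u|\,d\Sigma(u).\tag{20}$$

The theorem has a direct operational meaning. Take $M$ *known* states of dimension $D\to\infty$ with independent Haar-random eigenbases. Suppose that their eigenvalues, multiplied by $D$, are bounded and have limiting distributions $\Lambda_a$. These matrices are asymptotically free [21], so by Appendix E their minimum discrimination error also tends to (19). Learning from copies is therefore equivalent to full knowledge of states whose spectra have been replaced by the learned ones.

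### B. Scenario ii): Mixed states with induced prior

Let $\rho$ be the marginal of a Haar-random pure state on $\mathbb C^d\otimes\mathbb C^k$ [22]. The choice $k=1$ gives pure states, and $k=d$ gives the Hilbert–Schmidt measure. The hard sphere prior of [9] is $k=d=2$.

Tracing the ancillas out of the normalized symmetric projector gives

$$\bar\rho^{(n)}=\frac{\sum_{\sigma\in S_n}k^{{\rm cyc}(\sigma)}\,\sigma}{dk(dk+1)\cdots(dk+n-1)},$$

where ${\rm cyc}(\sigma)$ is the number of cycles. An additional system either forms a new cycle or is inserted in an existing one. So the numerator gets multiplied by $k+J$, which is Jucys's factorization [18], and

$$F=\frac{d\,(k+J)}{dk+n}.\tag{21}$$

Consider two equally likely templates with the same $k$ and $n$. By (10), **for all $n$, $d$ and $k$ the optimal machine measures the sign of $J_1-J_2$**, and

$$P_{\rm err}=\frac12-\frac{d}{4(dk+n)}\,\tau|J_1-J_2|.\tag{22}$$

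For $k=d=2$, the two values of $F/d$ in each block are the coefficients $R^{(n)}_{s,\pm}$ of [9].

For the limit we take $r=k$. By the Marchenko–Pastur law and the convergence of the largest eigenvalue [21], assumption (4) holds, with $\nu$ the semicircle law of centre $1+\gamma$ and variance $\gamma$. Thus $\mathcal Q$ is the semicircle law of centre $t(1+\gamma)$ and variance $v=t(1+t\gamma)$. On its support, $|G|^2=1/v$ and $2\,{\rm Re}\,G=[x-t(1+\gamma)]/v$. Hence

$$|\omega(x)|^2=\frac{t(1+x)(1+\gamma x)}{1+t\gamma},\qquad f(x)=\frac{1+x}{1+t\gamma},$$

which agrees with the exact weight (21).

Under $\mathcal Q$, the variable $f(x)$ is semicircular with centre $1+y$ and variance $y$, where $y=(\gamma+1/t)^{-1}$. So $\Lambda$ is the Marchenko–Pastur law of ratio $y$. This is again the spectrum of an induced state, with the ancilla dimension replaced by

$$k_{\rm eff}=k\Big(1+\frac{dk}{n}\Big).\tag{23}$$

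The equivalence holds for any number of classes.

Mejía, Zapata and Botero [23] showed that the trace distance $\frac12\|\rho_1-\rho_2\|_1$ of two independent induced states, with dimension-to-ancilla ratio $y$, tends to

$$T(y)=\begin{cases}\dfrac{(y+1)\sqrt{y(2-y)}+(4y-2)\arcsin\sqrt{y/2}}{2\pi y},&y\le2,\\[2mm]1-\dfrac1{2y},&y\ge2.\end{cases}\tag{24}$$

For two equally likely templates we conclude that

$$P_{\rm err}=\frac12-\frac12\,T\!\left(\Big[\frac kd+\frac{k^2}{n}\Big]^{-1}\right)+o(1)\qquad(k\to\infty).\tag{25}$$

The remainder is uniform in $n$ and $d$. To see this, pass to a subsequence along which $k/d\to\gamma$ and $n/k^2\to t$, both in $[0,\infty]$. There are three cases.

- If $\gamma<\infty$ and $0<t<\infty$, the theorem applies.
- If $\gamma=\infty$, both sides tend to $1/2$, because the mean of $\|\rho-\mathbb 1/d\|_1$ is at most $\sqrt{d/k}$.
- If $\gamma<\infty$ and $t\in\{0,\infty\}$, use monotonicity in $n$ and the bounds $\frac12\ge P_{\rm err}\ge\bar P_H\ge0$. For $\gamma>0$, $\bar P_H$ tends to $\frac12[1-T(1/\gamma)]$ by (24).

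When $k/d+k^2/n\le1/2$, the curve (25) is simply $k/(4d)+k^2/(4n)$. For the Hilbert–Schmidt measure and $n/d^2\to t$, the values $T(1)=\frac14+\frac1\pi$ and $T'(1)=\frac14$ give

$$\lim_{d\to\infty}P_{\rm err}=\frac12-\frac12T\Big(\frac t{1+t}\Big)=\frac38-\frac1{2\pi}+\frac1{8t}+O(t^{-2}).\tag{26}$$

The excess $d^2/(8n)$ is the high-dimensional counterpart of the qubit term $18/(35n)$ of [9].

### C. Scenario iii): Flat spectra of fixed rank

Let $\rho$ be a Haar-random projector of rank $r$, divided by $r$. The hook-content formula gives $w_\lambda=r^{-n}\prod(r+c)/(d+c)$, where the product runs over the boxes of $\lambda$. Therefore, at every finite size,

$$F=\frac dr\,\frac{r+J}{d+J}.\tag{27}$$

Together with (10), this specifies the optimal binary machine, also for two different ranks.

In the limit $\nu=\delta_1$, and $\mathcal Q$ is the semicircle law of centre $t$ and variance $t$. On its support $\omega=t+\sqrt t\,e^{i\theta}$ and $x=t+2\sqrt t\cos\theta$, so $|\omega|^2=t(1+x)$. Eq. (16) then gives $f(x)=(1+x)/(1+\gamma x)$, in agreement with (27). For $\gamma=1$ we get $f=1$, as we must for maximally mixed templates. For $\gamma=0$, the error for two equally likely templates with the same $t$ tends to $\frac12[1-T(t)]$.

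### D. Compatibility between optimal machines

The weights (7) depend on the priors. We now show that a single machine, which does not use the priors, attains the limit (19) in all cases. It combines leave-one-out estimation, in the spirit of Good and Turing, with the monotone regression of Grenander and Marshall [24].

By the hook-content formula, $\mathcal P_\lambda$ gives the box $\lambda^+/\lambda$ the probability

$$\Big(1+\frac cd\Big)\frac{\dim\lambda^+}{(n+1)\dim\lambda},\tag{28}$$

which does not involve the prior. Let $\hat{\mathcal Q}_\lambda$ give probability $\dim\lambda^-/\dim\lambda$ to the rescaled content of each removable box $\lambda/\lambda^-$. This is the conditional law of $x$ when the last training copy plays the role of $X$.

Plot the origin and the points $\big(\mathcal P_\lambda(-\infty,x],\hat{\mathcal Q}_\lambda(-\infty,x]\big)$, for $x$ an atom of $\mathcal P_\lambda$. The last point is $(1,1)$. Let $\hat F_\lambda$ be the sequence of slopes of the greatest convex minorant of these points. Then $\hat F_\lambda$ is non-negative and non-decreasing, $\hat F_\lambda\mathcal P_\lambda$ is a probability measure, and the slopes depend only on $\lambda$ and $d$.

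The machine measures all the $\lambda_a$ and then, within that block, maximizes $\sum_ap_a{\rm Tr}[\hat F_aE_a]$. For $M=2$ it measures the sign of $p_1\hat F_1-p_2\hat F_2$.

To analyse it we use Kerov's identity [25]. If

$$\kappa_\lambda(z)=\sum_{\lambda^+}\frac{\dim\lambda^+}{(n+1)\dim\lambda}\,\frac1{z-c(\lambda^+/\lambda)},$$

with the sum over all addable boxes, then

$$z-\frac1{\kappa_\lambda(z)}=n\sum_{\lambda^-}\frac{\dim\lambda^-}{\dim\lambda}\,\frac1{z-c(\lambda/\lambda^-)}.$$

By (28), the Cauchy transform of $\mathcal P_\lambda$ is $(1+rz/d)\,r\kappa_\lambda(rz)-r/d$. Eqs. (13) and (14) then give $r\kappa_\lambda(rz)\to1/\omega(z)$ in probability. By Kerov's identity, the Cauchy transform of $\hat{\mathcal Q}_\lambda$ tends to $(z-\omega)/t=G$. Since $\mathcal Q$ has no atoms, the Kolmogorov distance $\delta$ between $\hat{\mathcal Q}_\lambda$ and $\mathcal Q_\lambda$ tends to zero in probability.

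By (11), the points plotted with $\mathcal Q_\lambda$ in place of $\hat{\mathcal Q}_\lambda$ lie on a convex polygon $L$. The actual points lie between $L-\delta$ and $L+\delta$, and so does their greatest convex minorant. Hence $\hat F_\lambda\mathcal P_\lambda\to\mathcal Q$ weakly in probability.

Appendix D therefore applies to $\hat F$ as well as to $F$, and (17) yields $\tau|F-\hat F|\to0$. The error of this machine exceeds $P_{\rm err}$ by at most $2\sum_ap_a\tau|F_a-\hat F_a|$, which tends to zero.

## IV. Implementation of the optimal POVM

In scenario ii) the optimal binary machine needs neither the Young diagrams nor the value of $k$. It reads the sign of $H=J_1-J_2$, an exchange Hamiltonian that couples $X$ to the two registers with opposite signs. Modest energy resolution is enough. By (21), a readout of $H$ that returns the correct sign whenever $|H|>\epsilon k$ increases the error by at most $\epsilon/2$.

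For $n=1$ the measurement is elementary. The operator $H^2=2-S_1S_2-S_2S_1$ vanishes on the symmetric and antisymmetric subspaces. It equals $3$ on their complement, which has dimension $2d(d^2-1)/3$. Since $\Omega$ is maximally mixed, (22) becomes

$$P_{\rm err}=\frac12-\frac{d^2-1}{2\sqrt3\,d\,(dk+1)}.\tag{29}$$

For pure qubits this is $\frac12-\frac1{4\sqrt3}$, the average over the overlap of the one-copy formula in [9].

## V. Conclusions

We have computed the minimum error of a quantum learning machine for high-dimensional mixed templates, for general spectra and any fixed number of classes. The whole effect of finite training is a change of spectrum, given by (12) and (16). For induced states this change is the replacement (23) of the ancilla dimension. Prior knowledge of the spectra brings no advantage in the limit.

Some questions remain open. We have not given a rate of convergence in (19), nor the $1/n$ correction at fixed $d>2$. Assumption (4) excludes eigenvalues much larger than $n^{-1/2}$. Priors with correlated eigenbases, such as the known-overlap prior of [9], are also outside our analysis.

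## VI. Appendix

In Appendices A–C we condition on the templates. We write $R_a=r\rho_a$ and ${\rm tr}={\rm Tr}/d$, and define

$$\mathbb E[Y]={\rm Tr}_{A_1\cdots A_M}\Big[\Big(\bigotimes_a\rho_a^{\otimes n_a}\otimes\mathbb 1_X\Big)Y\Big].$$

This is an operator on $X$. The map $\mathbb E$ is a contraction, and $\mathbb E[BYB']=B\,\mathbb E[Y]\,B'$ for operators $B,B'$ on $X$. The trace $\tau$ is the average of ${\rm tr}\,\mathbb E$ over the priors.

### A. Moments of the sums of swaps

In this subsection $t_a$ stands for $n_a/r^2$. For operators $B_0,\dots,B_m$ on $X$ of bounded norm, we prove that

$$\mathbb E[B_0x_{a_1}B_1\cdots x_{a_m}B_m]=\sum_\pi W_\pi+O(1/r)\tag{30}$$

in operator norm, uniformly in $d$. The sum runs over the non-crossing partitions $\pi$ of $\{1,\dots,m\}$ into singletons and pairs of equal labels. To obtain $W_\pi$, replace each singleton $x_a$ by $t_aR_a$. Then, starting from the innermost pairs, replace each $x_aBx_a$ by $t_a{\rm Tr}[\rho_aB]\,\mathbb 1$.

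Write

$$x_a=t_aR_a+\frac1r\sum_{i\in A_a}Z_i,\qquad Z_i=S_i-\rho_a,$$

where $\rho_a$ acts on $X$. The terms $t_aR_a$ give the singletons and can be absorbed in the $B$'s. It remains to treat a word containing $m$ factors $Z_i$.

The average of $Z_i$ over copy $i$ is zero, so a term vanishes if some index occurs only once. There are $O(r^{m-1})$ terms with fewer than $m/2$ distinct indices, each of size $O(r^{-m})$. So up to $O(1/r)$ every index occurs exactly twice. In the remaining terms we may replace $Z_i$ by $S_i$ at a total cost $O(1/r)$, since $\|\rho_a\|\le C/r$.

Now move all swaps to the right. The word becomes a tensor product of bounded operators times the permutation $\sigma=S_{i_1}\cdots S_{i_m}$, and its partial trace factorizes over the cycles of $\sigma$. The cycle through $X$ gives a product of operators, and every other cycle gives the trace of a product.

Each training copy contributes one factor $\rho_aB$, whose trace norm is $O(1)$ and whose operator norm is $O(1/r)$. If $\sigma$ is not the identity, some copy shares a cycle with $X$ or with another copy. The expectation of the word is then $O(1/r)$.

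A crossing pairing never gives the identity. Indeed, cancel adjacent equal swaps for as long as possible; a non-empty word remains. Choose an index $i$ whose two occurrences are closest. Between them stands a non-empty product $w$ of distinct swaps, which moves $X$ and fixes $i$. So $S_iwS_i$ moves $i$. All other letters fix $i$, and hence $\sigma$ moves $i$.

For a non-crossing pairing, $S_iBS_i$ is the operator $B$ acting on copy $i$, and its average is ${\rm Tr}[\rho_aB]\,\mathbb 1$. The sum over $i$, with the factor $r^{-2}$, supplies $t_a+O(r^{-2})$. This proves (30).

### B. Derivation of Eq. (14)

By (30) and (4), $\mathbb E[x^m]=W_m(R)+o(1)$ in norm, in probability. Here $W_0=1$, and distinguishing whether the first position is a singleton or is paired gives

$$W_m(s)=ts\,W_{m-1}(s)+t\sum_{j+l=m-2}\Big(\int W_j\,d\nu\Big)W_l(s).$$

There are at most $3^m$ partitions, so these polynomials grow at most exponentially on $[0,C]$. For large $z$ the recursion reads

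$$\sum_m\frac{W_m(s)}{z^{m+1}}=\frac1{z-ts-t\tilde G(z)},\qquad\tilde G(z)=\sum_m\frac{\int W_m\,d\nu}{z^{m+1}}.$$

Integrating against $\nu$ gives (12), so $\tilde G=G$. Integrating against $\xi$ gives (13).

Thus ${\rm Tr}[\rho\,\mathbb E[x^m]]$ converges to the $m$-th moment of $\mathcal Q$, and ${\rm tr}\,\mathbb E[x^m]$ converges to the $m$-th coefficient of $g$. Both sequences are bounded and converge in probability. The coefficients of $g$ are limits of moments of probability measures and grow at most exponentially. They are therefore the moments of a compactly supported probability measure $\mathcal P$.

It remains to condition on $\lambda$. Put $Y=x^m-\mathbb E[x^m]$, and let $B=|u\rangle\langle u|$ for a unit vector $u$ of $X$. Apply (30) to $x^mBx^m$.

The partitions in which no pair encloses $B$ add up to $\mathbb E[x^m]B\,\mathbb E[x^m]+O(1/r)$. In any other partition, the innermost enclosing pair gives a factor ${\rm Tr}[\rho B'BB'']$ with $B'$ and $B''$ bounded. This is $O(1/r)$, because $B$ has rank one. Hence $\|\mathbb E[YBY]\|=O(1/r)$.

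For any function $\theta(\lambda)$ with $|\theta|\le1$, the Cauchy–Schwarz inequality on the training register gives

$$\big|\langle u|\mathbb E[\theta Y]|u\rangle\big|^2\le\langle u|\mathbb E[YBY]|u\rangle=O(1/r).$$

So for every state $\eta$ of $X$,

$${\rm Tr}[(\rho^{\otimes n}\otimes\eta)\,\theta x^m]={\rm Tr}[\rho^{\otimes n}\theta]\;{\rm Tr}[\eta\,\mathbb E[x^m]]+O(r^{-1/2}),$$

uniformly in $\theta$.

Take $\eta=\mathbb 1/d$ or $\eta=\rho$, and average over the prior. Choose $\theta$ to be the sign of the difference between the conditional moment and its proposed limit. This shows that every moment of $\mathcal P_\lambda$ and of $\mathcal Q_\lambda$ converges in mean to the corresponding moment of $\mathcal P$ and of $\mathcal Q$. Compactly supported measures are determined by their moments, so (14) follows.

### C. Derivation of Eq. (15)

Take labels with $a_j\ne a_{j+1}$ and polynomials $\varphi_j$ with $\int\varphi_j\,d\mathcal P_{a_j}=0$. By the definition of freeness, it suffices to show that

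$$\tau\big(\varphi_1(x_{a_1})\cdots\varphi_\ell(x_{a_\ell})\big)\to0.$$

By Appendix B, $\mathbb E[\varphi_j(x_{a_j})]=D_j+o(1)$. Here $D_j$ is a fixed polynomial in $R_{a_j}$ whose mean under $\xi_{a_j}$ is zero.

Expand the product by (30), and call a pair a *link* if it joins two different factors $\varphi_j$. The partitions without links add up to $D_1\cdots D_\ell+o(1)$.

In any other partition, consider the link that closes first. It joins factors $j<j'$ with the same label $a$, so $j'\ge j+2$, and it encloses no other link. Sum over the monomials and partitions of the intermediate factors, keeping everything else fixed. The result is a bounded operator times

$${\rm Tr}[\rho_aR_a^e\,D_{j+1}\cdots D_{j'-1}]+o(1)\tag{31}$$

for some integer $e\ge0$. All quantities are bounded. It is therefore enough to show that (31) and ${\rm tr}[D_1\cdots D_\ell]$ vanish in probability.

Suppose $\gamma>0$. Independent unitarily invariant matrices with bounded norms and convergent spectral distributions are asymptotically free, by Voiculescu's theorem [21]. Hence ${\rm tr}[D_1\cdots D_\ell]\to0$. The trace in (31) equals $(d/r)\,{\rm tr}[R_a^{e+1}D_{j+1}\cdots D_{j'-1}]$. Split $R_a^{e+1}$ into a constant and a centred part. This leaves two alternating products of centred variables, and both traces vanish in the limit.

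Suppose $\gamma=0$. Then $\xi_b=\delta_0$ for every $b$, so each $D_j$ is divisible by $R_{a_j}$. Thus ${\rm tr}[D_1\cdots D_\ell]=O(r/d)$. With $b=a_{j+1}\ne a$, the trace in (31) is bounded by a constant times

$$\|\rho_aR_b\|_1\le\big({\rm Tr}[\rho_aR_b^2]\big)^{1/2}.$$

The average of ${\rm Tr}[\rho_aR_b^2]$ over $\rho_a$ is ${\rm tr}R_b^2\le Cr/d$, which tends to zero. This completes the proof of (15).

### D. Derivation of Eq. (17)

First consider deterministic probability measures with $\mathcal P_r\to\mathcal P$ and $\mathcal Q_r=F_r\mathcal P_r\to\mathcal Q=f\mathcal P$ weakly. Assume that $F_r\ge0$ is non-decreasing and that $\mathcal Q$ has no atoms. We claim that

$$\limsup_r\int|F_r-h|\,d\mathcal P_r\le\int|f-h|\,d\mathcal P.\tag{32}$$

We have $|F_r-h|=2(h-F_r)_++F_r-h$, and both $F_r$ and $f$ integrate to one. So it suffices to prove (32) with $(h-F_r)_+$ and $(h-f)_+$ in place of the absolute values.

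Up to an arbitrarily small uniform error, $h$ is a step function. We may choose it to equal a constant $h_I$ on each of finitely many bounded intervals $I$ whose endpoints are not atoms of $\mathcal P$, and zero elsewhere. By monotonicity, $I_r=I\cap\{F_r<h_I\}$ is an interval, and

$$\int_I(h_I-F_r)_+\,d\mathcal P_r=h_I\,\mathcal P_r(I_r)-\mathcal Q_r(I_r).$$

Empty intervals contribute zero. Otherwise, pass to a subsequence that realizes the upper limit and along which the endpoints of $I_r$ converge to those of a closed interval $I^*\subseteq\bar I$.

Weak convergence gives $\limsup\mathcal P_r(I_r)\le\mathcal P(I^*)$. Since $\mathcal Q$ has no atoms, $\mathcal Q_r(I_r)\to\mathcal Q(I^*)$. The upper limit is therefore at most

$$\int_{I^*}(h_I-f)\,d\mathcal P\le\int_I(h_I-f)_+\,d\mathcal P.$$

Summing over $I$ proves (32).

Weak convergence is metrizable. So (32) says that its left-hand integral exceeds the right-hand side by at most $\epsilon$ whenever the two measures lie in a suitable neighbourhood of $(\mathcal P,\mathcal Q)$. By (14), the pair $(\mathcal P_\lambda,\mathcal Q_\lambda)$ lies there with probability tending to one. The integral never exceeds $1+\|h\|_\infty$, so averaging over $\lambda$ gives (17).

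### E. Derivation of Eq. (18)

The mixed moments of the $h_a(x_a)$ converge to those of the $h_a(x_a^\infty)$. Indeed, for a polynomial $\varphi$ and an even integer $p$, convergence of all moments gives

$$\tau|h(x)-\varphi(x)|^p\to\int|h-\varphi|^p\,d\mathcal P.$$

The right-hand side can be made arbitrarily small, because $\mathcal P$ has compact support. The claim then follows from (15) and Hölder's inequality for the trace $\tau$.

It remains to prove a general continuity statement. Let $B_a^{(r)}$ be uniformly bounded positive elements of tracial algebras, whose mixed moments converge to those of $B_a$. We show that $\mathcal V(B^{(r)})\to\mathcal V(B)$, using standard facts on tracial von Neumann algebras [26].

The value $\mathcal V(B)$ does not depend on the ambient algebra. This is because the trace-preserving conditional expectation onto the algebra generated by the $B_a$ maps POVMs to POVMs and preserves each $\tau(B_aE_a)$.

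Fix a free ultrafilter and form the tracial ultraproduct. The sequences $B_a^{(r)}$ define elements of it with the same mixed moments as the $B_a$. They generate an isomorphic tracial algebra, so their value is $\mathcal V(B)$.

Every sequence of POVMs defines a POVM in the ultraproduct. Hence the ultralimit of $\mathcal V(B^{(r)})$ is at most $\mathcal V(B)$.

Conversely, represent a POVM of the ultraproduct by sequences of positive contractions $e_a^{(r)}$. Their sum $N$ tends to $\mathbb 1$ in $L^2(\tau)$ along the ultrafilter. Conjugate each $e_a^{(r)}$ by $\max(N,\mathbb 1)^{-1/2}$, and add $\mathbb 1-\min(N,\mathbb 1)$ to the first one. This gives exact POVMs that represent the same elements, which proves the reverse inequality.

All ultralimits thus equal $\mathcal V(B)$, and the sequence converges.
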